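\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hei}{\mathbb{H}}
\newcommand{\cic}{C^\infty_c}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{The sharp Hardy inequality on mean convex domains of the Heisenberg groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Hardy inequality holds with the sharp constant $1/4$ on every smooth domain of $\Hei^n$ whose boundary has non-negative horizontal mean curvature, provided $n$ exceeds an absolute constant. Both the Carnot-Carath\'eodory and the gauge distance are covered, and characteristic points are allowed. Unlike in Euclidean space, the distance to the boundary need not be superharmonic, and in every dimension the constant $((p-1)/p)^p$ can fail for large $p$. For all $n\geq3$ and $p>1$ we obtain an $L^p$-Hardy inequality whose constant is independent of the domain. In $\Hei^1$ no such inequality exists for $p\le3$.
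\end{abstract}

\maketitle

\section{Introduction}

Let $d$ denote the distance to the boundary of a Euclidean domain $\Omega$ and let $p>1$. The geometric Hardy inequality
\begin{equation}\label{hardy}
\int_\Omega|\nabla u|^p\geq\Big(\frac{p-1}{p}\Big)^p\int_\Omega\frac{|u|^p}{d^p},\qquad u\in\cic(\Omega),
\end{equation}
holds when $\Omega$ is convex \cite{MS97} and, more generally, when $\Delta d\le0$ \cite{BFT04}. For $C^2$ domains the latter condition is equivalent to the non-negativity of the mean curvature of the boundary \cite{LLL12}. The sharp constant is thus guaranteed by a local condition on $\partial\Omega$.

In the Heisenberg group $\Hei^n$, sharp inequalities with the Euclidean distance and a weight were found for half-spaces and convex domains in \cite{Lar16,RSS20}. For the intrinsic distance, non-sharp inequalities are known under a capacity assumption on the complement \cite{DGP09} and on polytopes \cite{Rus18}. Barbatis, Chatzakou and Tertikas \cite{BCT25} proved \eqref{hardy} for the Carnot-Carath\'eodory distance on half-spaces and bounded convex domains. For the gauge distance they proved a weighted version on half-spaces and, when $p=2$, on convex polytopes. In these results convexity is meant in the Euclidean sense, and the proofs go through the superharmonicity of the distance.

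The question put forward in \cite{BCT25} is which geometric conditions give the sharp constant. The natural intrinsic candidate is horizontal mean convexity, and it is the subject of this article.

We write points of $\Hei^n$ as $\xi=(z,t)\in\R^{2n}\times\R$, set $J(x,y)=(y,-x)$ for $x,y\in\R^n$, and use
\[
(z,t)(z',t')=(z+z',\,t+t'+2Jz\cdot z'),\qquad X_i=\partial_{z_i}+2(Jz)_i\partial_t .
\]
From now on $\nabla=(X_1,\dots,X_{2n})$, and $\dv$ and $\Delta$ are the horizontal divergence and Laplacian. We denote by $\rho$ the Carnot-Carath\'eodory norm and by $N=(|z|^4+t^2)^{1/4}$ the gauge norm. The corresponding distances to $\partial\Omega$ satisfy $d_N\le d_\rho$.

A \emph{domain} is an open set $\Omega=\{\Phi>0\}$, where $\Phi$ is a $C^\infty$ function with non-empty zero set and $0$ is a regular value. It may be unbounded. Its characteristic set is $\mathcal C=\{\Phi=0,\ \nabla\Phi=0\}$. We call $\Omega$ \emph{mean convex} if
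\[
H:=-\dv\frac{\nabla\Phi}{|\nabla\Phi|}\geq0\quad\text{on }\partial\Omega\setminus\mathcal C .
\]
Smooth convex domains are mean convex, and so are smooth domains which are weakly $H$-convex in the sense of \cite{DGN03}. Further examples, including tori, are discussed in \cite{BFF26}. Our main result is the following.

\medskip\noindent
{\bf Theorem A.} {\it There is an absolute constant $n_0$ such that, if $n\geq n_0$ and $\Omega\subset\Hei^n$ is mean convex, then
\[
\int_\Omega|\nabla u|^2\geq\frac14\int_\Omega\frac{u^2}{d_N^2}\geq\frac14\int_\Omega\frac{u^2}{d_\rho^2},\qquad u\in\cic(\Omega).
\]
For each such domain, and for either distance, the constant $1/4$ is sharp.}
\medskip

The inequality passes to increasing unions of mean convex domains, and hence to all proper convex open sets. Note that the weight $|\nabla d_N|^2\le1$ of \cite{BCT25} is absent.

Let $h_p(\Omega)$ be the infimum of $\int|\nabla u|^p/\int|u|^pd_\rho^{-p}$ over non-zero $u\in\cic(\Omega)$. For general exponents and low dimensions we prove

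\medskip\noindent
{\bf Theorem B.} {\it Let $p>1$ and let $\Omega\subset\Hei^n$ be mean convex.

{\rm (i)} If $n\geq3$, then $h_p(\Omega)\geq c(n,p)>0$.

{\rm (ii)} If $n\geq5$ and $\delta:=6(p+1)/(n-4)\le\min\{p-1,8\}$, then}
\[
h_p(\Omega)\geq\Big(\frac{p-1-\delta}{p}\Big)^p .
\]

Restrictions on both $p$ and $n$ are unavoidable.

\medskip\noindent
{\bf Theorem C.} {\it {\rm (i)} For every $n\geq1$ there is a weakly $H$-convex domain $\Omega\subset\Hei^n$ in which $\Delta d_\rho\le0$ is false and $h_p(\Omega)<((p-1)/p)^p$ for all large $p$.

{\rm (ii)} If $1<p\le3$, the infimum of $h_p(\Omega)$ over mean convex $\Omega\subset\Hei^1$ is zero.}
\medskip

By part (i), Theorem A cannot be obtained from the superharmonicity of $d_\rho$. Instead we prove that non-negative functions $U$ vanishing on $\partial\Omega$ satisfy, for $\lambda>0$,
\[
\Big\|\frac1{d_N}\Big(\frac U{d_N}-|\nabla U|\Big)_+\Big\|_{L^2}\le0.95\,\|(\lambda-\Delta)U\|_{L^2}.
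\]
On a half-line this holds with the constant $2/3$, so it can absorb errors which the sharp Hardy inequality cannot. Any constant below $1$ allows a fixed point argument, which produces an exact supersolution for the Hardy potential. The two ingredients are a Reilly inequality with dimension-free constants and the almost superharmonicity of an anisotropic gauge distance.

The value of $n_0$ given by the proof is effective but very large. We do not know whether Theorem A holds for all $n\geq2$, or whether Theorem B(i) holds for $n=2$. The sharp constant for a fixed $p\ne2$ also remains open.

\section{Two general results on mean convex domains}

We write $\|\cdot\|$ for the $L^2(\Omega)$ norm and $W^{1,2}_0(\Omega)$ for the closure of $\cic(\Omega)$ under $\|u\|+\|\nabla u\|$. Lipschitz continuity and semiconcavity are meant in the Euclidean sense. With $T=-4\partial_t$ we have $[X_i,X_j]=J_{ij}T$. For a smooth function $U$ we set
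\[
w=|\nabla U|,\qquad\tau=TU,\qquad A=(X_iX_jU)_{ij}=S+\tfrac12\tau J,
\]
where $S$ is symmetric. The second derivative of $U$ along the horizontal line $h\mapsto\xi\cdot(hb,0)$ is $Sb\cdot b$. In particular
\begin{equation}\label{H}
H|\nabla\Phi|=-\sum_b\frac{d^2}{dh^2}\Big|_{h=0}\Phi(\xi\cdot(hb,0)),
\end{equation}
where $b$ runs over an orthonormal basis of $(\nabla\Phi)^\perp$.

We need the following version of a known bound for characteristic sets, cf. \cite{Bal03}.

\begin{lemma}\label{char}
Locally, $\mathcal C$ lies in a submanifold of dimension $n$. The part of $\{\Phi^2+|\nabla\Phi|^4\le\varepsilon^4\}$ in a fixed compact set has measure $O(\varepsilon^{n+2})$ as $\varepsilon\to0$.
\end{lemma}

\begin{proof}
At a point of $\mathcal C$ we have $T\Phi\ne0$. The antisymmetric part of $(X_iX_j\Phi)$ then has rank $2n$, so this matrix has rank at least $n$. Hence $(\Phi,X_{j_1}\Phi,\dots,X_{j_n}\Phi)$ is a submersion near the point for suitable indices. Both claims follow.
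\end{proof}

\subsection{A Reilly inequality}

We use the regularity theorem of H\"ormander, Kohn--Nirenberg and Derridj \cite{Hor67,KN65,De71}. It states that a weak solution of $(\lambda-\Delta)U=G$ with $G\in C^\infty(\Hei^n)$, which vanishes in the Sobolev sense on a portion of $\partial\Omega$, is smooth in the interior and up to the non-characteristic points of that portion.

Formulas of Reilly type with a boundary term involving $H$ appear in \cite{Gar08,Mon12}. The commutators contribute a term of the wrong sign to them, cf. also \cite{CM10}. We compensate for it with an identity of Codazzi type for the level sets of $U$; see \cite{GPV24} for Codazzi equations in $\Hei^n$.

\begin{proposition}\label{reilly}
Let $n\geq3$, let $\Omega$ be mean convex and let $\mathcal O\subset\Hei^n$ be open. Let $U$ be a bounded weak solution of $(\lambda-\Delta)U=G$ in $\Omega\cap\mathcal O$, where $\lambda\geq0$ and $G\in C^\infty(\Hei^n)$. Assume that $\eta U\in W^{1,2}_0(\Omega)$ for all $\eta\in\cic(\mathcal O)$. Then, for such $\eta$ with $0\le\eta\le1$ and for $0<\gamma<1$,
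\begin{gather}
(1-\gamma)\int_\Omega\eta^2\max\{|\nabla w|^2,\tfrac18|A|^2\}\le\int_\Omega\eta^2(\Delta U)^2+\frac{C_n}\gamma\int_\Omega|\nabla\eta|^2w^2,\label{R1}\\
\int_\Omega\eta^4w^4\le C_n\|U\|_\infty^2\int_\Omega\big(\eta^2(\Delta U)^2+|\nabla\eta|^2w^2\big).\label{R2}
\end{gather}
\end{proposition}

\begin{proof}
\emph{Step 1: a pointwise inequality.} Where $w>0$, let $\nu=\nabla U/w$ and $e=J\nu$. Let $\Pi$ be the orthogonal projection onto $\{\nu,e\}^\perp$, and let $K=\Pi J$. Set
\[
\sigma=S\nu\cdot e,\quad\ell=Se\cdot e,\quad a=\Pi S\nu,\quad m=\Pi Se,\quad B=\Pi S\Pi=B_++B_-,
\]
where $B_+$ commutes and $B_-$ anticommutes with $K$. Consider the fields
\[
V=A^{\top}\nabla U-(\Delta U)\nabla U,\qquad W=KAJ\nabla U,
\]
and put $\mathcal B=J\nabla U\cdot\nabla\tau$. The commutation relations give
\[
\dv V=|S|^2-\tfrac n2\tau^2-(\Delta U)^2+\mathcal B,\qquad\dv(\tau J\nabla U)=\mathcal B+n\tau^2 .
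\]
In the Appendix we show that
\begin{equation}\label{codazzi}
\dv W=(n-1)(\mathcal B-\sigma\tau)+|B_-|^2-|B_+|^2+\ell\tr B-|m|^2+a\cdot Km .
\end{equation}
Let $k=\frac7{4(n-1)}\le\frac78$ and $Z=V+\frac34\tau J\nabla U-kW$. The terms $\mathcal B$ cancel, and
\[
\dv Z+(\Delta U)^2=(S\nu\cdot\nu)^2+(1-k)|B_-|^2+Q_1+Q_2+Q_3,
\]
where
\begin{align*}
Q_1&=2\sigma^2+\tfrac74\sigma\tau+\tfrac n4\tau^2\geq\tfrac18\big(2\sigma^2+\tfrac n2\tau^2\big)+\tfrac74\big(\sigma+\tfrac\tau2\big)^2,\\
Q_2&=\ell^2-k\ell\tr B+(1+k)|B_+|^2\geq\tfrac18\ell^2+|B_+|^2,\\
Q_3&=2|a|^2+(2+k)|m|^2-k\,a\cdot Km\geq|a|^2+2|m|^2 .
\end{align*}
For $Q_2$ we used $(\tr B)^2\le(2n-2)|B_+|^2$. Now
\begin{align*}
|A|^2&=(S\nu\cdot\nu)^2+2\sigma^2+\ell^2+2|a|^2+2|m|^2+|B_+|^2+|B_-|^2+\tfrac n2\tau^2,\\
|\nabla w|^2&=|A\nu|^2=(S\nu\cdot\nu)^2+(\sigma+\tfrac\tau2)^2+|a|^2 .
\end{align*}
Therefore
\begin{equation}\label{point}
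\dv Z+(\Delta U)^2\geq\max\{|\nabla w|^2,\tfrac18|A|^2\}.
\end{equation}
The field $W$ is linear in $A$, with coefficients homogeneous of degree one in $\nabla U$. So $Z$, extended by zero to $\{w=0\}$, is locally Lipschitz wherever $U$ is smooth, and $|Z|\le C_nw|A|$. Both sides of \eqref{point} vanish a.e. on $\{w=0\}$, so \eqref{point} holds a.e.

\emph{Step 2: $\eta$ is supported away from $\mathcal C$.} Then $U$ is smooth up to the boundary on the support of $\eta$, and $\nabla U$ is parallel to $\nabla\Phi$ on $\partial\Omega$. The fields $W$ and $J\nabla U$ are orthogonal to $\nabla U$. Hence
\[
Z\cdot\nabla\Phi=V\cdot\nabla\Phi=Hw^2|\nabla\Phi|\geq0\quad\text{on }\partial\Omega,
\]
and so $\int_\Omega\dv(\eta^2Z)\le0$. Together with \eqref{point} and Young's inequality this gives \eqref{R1}. Inequality \eqref{R2} follows from \eqref{R1}, the identity $\int\eta^4w^4=-\int U\dv(\eta^4w^2\nabla U)$ and the Cauchy--Schwarz inequality.

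\emph{Step 3: general $\eta$.} Let $\zeta_\varepsilon=\theta((\Phi^2+|\nabla\Phi|^4)/\varepsilon^4)$, where $0\le\theta\le1$ is smooth, vanishes on $[0,1]$ and equals $1$ on $[2,\infty)$. Then $|\nabla\zeta_\varepsilon|\le C/\varepsilon$ on the support of $\eta$. Testing the equation with $\eta^2(1-\zeta_{2\varepsilon})^2U$ and using Lemma \ref{char}, we obtain $\int\eta^2(1-\zeta_{2\varepsilon})^2w^2=O(\varepsilon^n)$. Consequently
\[
\int\eta^2|\nabla\zeta_\varepsilon|^2w^2=O(\varepsilon^{n-2})\to0 .
\]
We apply Step 2 to $\eta\zeta_\varepsilon$ and use Fatou's lemma.
\end{proof}

Let $(\lambda-\Delta)^{-1}$, $\lambda>0$, be the Dirichlet resolvent in $\Omega$. If $G\in\cic(\Omega)$ and $U=(\lambda-\Delta)^{-1}G$, then $U$ is bounded and $\|\Delta U\|\le\|G\|$. In \eqref{R1} we let $\eta\to1$ and then $\gamma\to0$. Since $|A|^2\geq8nU_t^2$, we get
\begin{equation}\label{R3}
\|\nabla w\|\le\|G\|,\qquad\|U_t\|\le n^{-1/2}\|G\|.
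\end{equation}

\subsection{An almost superharmonic distance}

For $0<\epsilon\le1$ let $F(z,t)=|z|^4+\epsilon t^2$ and
\[
f(\xi)=f_\epsilon(\xi)=\min_{\xi'\in\partial\Omega}F(\xi'^{-1}\xi)^{1/4},\qquad\xi\in\Omega .
\]
Thus $f_1=d_N$ and $\epsilon^{1/4}d_N\le f\le d_N$. Being locally an infimum of a $C^2$-bounded family, $f^4$ is locally semiconcave, and $\partial_t^2f^4\le2\epsilon$ in the sense of distributions.

For a minimizer $\xi'$ write $\xi'^{-1}\xi=(z,t)$ and set
\[
c=|z|^2/f^2,\qquad s=\sqrt\epsilon\,t/f^2,\qquad\mu=(c^2+\epsilon s^2)^{1/2}.
\]
Then $c^2+s^2=1$ and $c\le\mu\le1$. At points of differentiability $f^4$ has the same differential as $F(\xi'^{-1}\,\cdot)$. It follows that $|\nabla f|^2=c\mu^2$ and that, a.e.,
\begin{equation}\label{first}
f_t=\frac{\sqrt\epsilon\,s}{2f},\qquad1-s^2\le|\nabla f|^{4/3}\le1,\qquad\epsilon\,\partial_\epsilon f=\frac{s^2f}4 .
\end{equation}
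The last identity holds for a.e. $(\xi,\epsilon)$, since $f^4$ is concave in $\epsilon$.

The next proof uses doubling of variables, as in the theory of viscosity solutions \cite{CIL92}.

\begin{proposition}\label{comp}
Let $\Omega$ be mean convex, let $\kappa\geq0$ and assume that $(n-4)\epsilon\geq\frac34(\kappa+2)$. Then, in the sense of distributions in $\Omega$,
\[
f\Delta f\le8\epsilon-\kappa(1-|\nabla f|^2).
\]
\end{proposition}

\begin{proof}
By semiconcavity the singular part of $\Delta f$ is non-positive. So it suffices to consider a point $\xi$ at which $f$ is twice differentiable in Alexandrov's sense. After a dilation, $f(\xi)=1$. If $z=0$ then $\xi'\in\mathcal C$. By Lemma \ref{char} such points $\xi$ form a null set, so we assume $z\ne0$.

For $a,b\in\R^{2n}$ we have
\[
(\xi'\cdot(hb,0))^{-1}\,\xi\cdot(ha,0)=\big(z+h(a-b),\ t+2hJz\cdot(a+b)-2h^2Jb\cdot a\big).
\]
The second derivative of $F$ along this curve at $h=0$ is
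\[
q(a,b)=8(z\cdot(a-b))^2+8\epsilon(Jz\cdot(a+b))^2+4c|a-b|^2-8\epsilon t\,Jb\cdot a .
\]
Define
\[
\cos\psi=c/\mu,\quad\sin\psi=\epsilon t/\mu,\quad O=\cos\psi\,I+\sin\psi\,J,\quad\hat z=z/|z| .
\]
The horizontal gradient of $F(\xi'^{-1}\xi)$ with respect to $\xi'$ is $-4|z|\mu\,O^{-1}\hat z$. Hence $\nu=O^{-1}\hat z$ is the inner horizontal normal at $\xi'$.

For each $b\perp\nu$ there is a curve $\xi'\cdot(hb+\beta_b(h)\nu,0)$ in $\partial\Omega$ with $\beta_b(0)=\beta_b'(0)=0$. By \eqref{H}, the sum of the $\beta_b''(0)$ over an orthonormal basis of $\nu^\perp$ equals $H$. Using this curve as a competitor in the definition of $f$, we find
\[
\frac{d^2}{dh^2}\Big|_{h=0}f^4(\xi\cdot(ha,0))\le q(a,b)-4|z|\mu\,\beta_b''(0).
\]
We apply this to the following pairs, where $b$ in the last line runs over an orthonormal basis of $\{z,Jz\}^\perp$:
\begin{align*}
q(O\hat z,0)&=8c\cos^2\psi+8\epsilon c\sin^2\psi+4c,\\
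q(OJ\hat z,O^{-1}J\hat z)&=32c\sin^2\psi+32\epsilon c\cos^2\psi,\\
q(Ob,b)&=-8(\mu-c).
\end{align*}
The first entries form an orthonormal basis of $\R^{2n}$, and the non-zero second entries form one of $\nu^\perp$. We add the inequalities and use $H\geq0$ and $\Delta f^4=4\Delta f+12c\mu^2$. This gives
\[
\Delta f\le3c(1-\mu^2)+6c\sin^2\psi+8\epsilon-4(n-1)(\mu-c).
\]
Now $1-\mu^2\le s^2$, $\mu-c\geq\frac12\mu\sin^2\psi$ and $\mu\sin^2\psi\geq\epsilon s^2$. Therefore
\[
\Delta f\le8\epsilon+\big(3-2(n-4)\epsilon\big)s^2 .
\]
The claim follows because $1-|\nabla f|^2\le\frac32s^2$ by \eqref{first}.
\end{proof}

\section{Geometric Hardy inequalities on the Heisenberg group}

\subsection{Hardy inequalities with respect to the gauge pseudodistance}

We first show that in high dimensions it costs little to regularize a function in the vertical direction.

\begin{lemma}\label{moll}
Let $w\geq0$ be locally Lipschitz in $\Omega$ with $\|\nabla w\|\le1$. There is a locally Lipschitz function $g\geq0$ such that, with an absolute constant $C$,
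\[
\|\nabla g\|\le1.01+Cn^{-1/2},\qquad\|(w-g)/d_N\|+\|d_Ng_t\|\le Cn^{-1/2}.
\]
\end{lemma}

\begin{proof}
Let $h=d_N^2/100$. By \eqref{first}, $|\nabla h|\le d_N/50$ and $|h_t|\le1/100$. Fix a smooth probability density $k$ supported in $(-1,1)$, put $k_h(\sigma)=h^{-1}k(\sigma/h)$, and define
\[
g(z,t)=\int w(z,t+\sigma)k_h(\sigma)\,d\sigma,\qquad\omega^2=\frac1h\int_{-h}^h|w(z,t+\sigma)-w(z,t)|^2d\sigma .
\]
The kernels $\partial_hk_h$ and $\partial_\sigma k_h$ have mean zero and are $O(h^{-2})$, and $\nabla$ commutes with vertical translations. Hence
\[
\frac{|w-g|}{d_N}+d_N|g_t|+\Big|\nabla g-\int(\nabla w)(z,t+\sigma h)k(\sigma)\,d\sigma\Big|\le C\frac{\omega}{d_N}.
\]
For $|\sigma|\le1$ the map $t\mapsto t+\sigma h$ sends each component of a vertical section of $\Omega$ into itself, with derivative at least $0.99$. So the last integral has $L^2$ norm at most $1.01$.

It remains to estimate $\omega/d_N$. Fix $j\le n$ and write $|\nabla_jw|^2=(X_jw)^2+(X_{n+j}w)^2$. The horizontal lift of a square in the $(z_j,z_{n+j})$-plane joins $(z,t)$ to $(z,t+\sigma)$, and its length is $2\sqrt{|\sigma|}$. If $|\sigma|\le h$, this path stays in $\Omega$ and $d_N$ changes along it by a factor of at most $2$. We integrate $\nabla w$ along the path and use that right translations preserve measure. This gives
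\[
\int_{\{|\sigma|\le h\}}\frac{|w(z,t+\sigma)-w(z,t)|^2}{d_N^4}\,d\xi\le C|\sigma|\int_{\{|\sigma|\le d_N^2\}}\frac{|\nabla_jw|^2}{d_N^4}\,d\xi .
\]
Integration in $\sigma$ yields $\|\omega/d_N\|^2\le C\int|\nabla_jw|^2$. Averaging over $j$, we get $\|\omega/d_N\|^2\le C/n$.
\end{proof}

We come to the main estimate.

\begin{proposition}\label{key}
There is an absolute constant $n_0$ with the following property. Let $n\geq n_0$, let $\Omega$ be mean convex, let $\lambda>0$ and $0\le G\in L^2(\Omega)$, and set $U=(\lambda-\Delta)^{-1}G$. Then
\[
\Big\|\frac1{d_N}\Big(\frac U{d_N}-|\nabla U|\Big)_+\Big\|\le0.95\,\|G\| .
\]
\end{proposition}

\begin{proof}
By density, Fatou's lemma and homogeneity, we may assume that $G\in\cic(\Omega)$ and $\|G\|=1$. Let $w=|\nabla U|$ and let $g$ be given by Lemma \ref{moll}, which applies by \eqref{R3}. Fix $\epsilon_1=1/80$ and $\epsilon_0=\epsilon_1\exp(-20)$.

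Recall that $\epsilon_0^{1/4}d_N\le f_\epsilon\le d_N$ for $\epsilon\in[\epsilon_0,\epsilon_1]$. By \eqref{R3} and Lemma \ref{moll} we can choose $n_0$ so large that, for all these $\epsilon$ and $f=f_\epsilon$, Proposition \ref{comp} applies with $\kappa=3$ and
\begin{equation}\label{small}
\Big\||\nabla g|+\frac{|w-g|}f\Big\|\le1.05,\qquad\|U_t-fg_t\|^2\le\frac{\epsilon_0}5,\qquad\Big\|\frac{w-g}{d_N}\Big\|\le0.05 .
\end{equation}

Proposition \ref{comp} gives $f\Delta f\le8\epsilon|\nabla f|^2$, so $f^{1-8\epsilon}$ is superharmonic. The maximum principle on an exhaustion of $\Omega$ then shows that $U\le Cf^{1-8\epsilon}$, with $C$ depending on $G$ and $\lambda$. Also, $U$ is bounded by the resolvent of $G$ in all of $\Hei^n$, which tends to zero at infinity. Hence $\{U\geq\alpha\}$ is a compact subset of $\Omega$ for every $\alpha>0$. We fix $\alpha$ and define
\[
v=(U-\alpha-fg)_+,\qquad E(\epsilon)=\int\frac{v^2}{f^4},\qquad D(\epsilon)=\int\frac{v\,g\,s^2}{f^3}.
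\]
The function $v$ is Lipschitz and has compact support in $\Omega$. We differentiate it horizontally, vertically, and with respect to $\epsilon$.

\emph{Step 1: horizontal derivatives.} Multiplying the inequality of Proposition \ref{comp} by $v^2/f^4$ and integrating by parts, we obtain
\[
(3-8\epsilon)E\le2\int\frac{v\,\nabla v\cdot\nabla f}{f^3}.
\]
By \eqref{first} and the inequality $x(1-x)\le\frac34(1-x^{4/3})$ for $0\le x\le1$, we have on $\{v>0\}$
\[
\nabla v\cdot\nabla f\le w|\nabla f|-g|\nabla f|^2+f|\nabla g|\le\tfrac34gs^2+|w-g|+f|\nabla g| .
\]
Hence \eqref{small} gives
\begin{equation}\label{hor}
2.9\,E\le1.5\,D+2.1\sqrt E .
\end{equation}

\emph{Step 2: the vertical derivative.} We test $\partial_t^2f^4\le2\epsilon$ with $v^2/f^4$. By \eqref{first}, $\partial_tf^4=2\sqrt\epsilon\,sf^2$, and on $\{v>0\}$ we have $v_t=U_t-fg_t-\sqrt\epsilon\,sg/(2f)$. After division by $2\epsilon$ the result is
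\[
D+2\int\frac{v^2s^2}{f^4}\le E+\frac2{\sqrt\epsilon}\int\frac{vs}{f^2}\,(U_t-fg_t).
\]
Young's inequality and \eqref{small} give $D\le E+0.1$. Substituting in \eqref{hor} we find $1.4E\le0.15+2.1\sqrt E$. Thus $E(\epsilon)\le2.5$ for all $\epsilon\in[\epsilon_0,\epsilon_1]$.

\emph{Step 3: the choice of $\epsilon$.} The functions $U$ and $g$ do not depend on $\epsilon$. So the last identity in \eqref{first} gives
\[
-\epsilon\,\partial_\epsilon\frac{v^2}{f^4}=\frac{v\,g\,s^2}{2f^3}+\frac{v^2s^2}{f^4}.
\]
Integrating in $\xi$ and $\epsilon$, we get
\[
\int_{\epsilon_0}^{\epsilon_1}D(\epsilon)\,\frac{d\epsilon}\epsilon\le2E(\epsilon_0)\le5 .
\]
Since $\log(\epsilon_1/\epsilon_0)=20$, there is an $\epsilon$ with $D(\epsilon)\le1/4$. For this $\epsilon$, \eqref{hor} reads $2.9E\le0.375+2.1\sqrt E$, which implies $\sqrt E\le0.9$. As $f\le d_N$ and $g\geq0$, we conclude that
\[
\|(U-\alpha-d_Ng)_+/d_N^2\|\le0.9 .
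\]
We let $\alpha\to0$ and replace $g$ by $w$, using the last bound in \eqref{small}.
\end{proof}

\begin{proof}[Proof of Theorem A]
Let $u\in\cic(\Omega)$ and $\lambda>0$. Choose $\chi\in\cic(\Omega)$ with $0\le\chi\le1$ and $\chi=1$ on the support of $u$. Define
\[
\mathcal T(G)=\frac\chi{d_N}\Big(\frac U{d_N}-|\nabla U|\Big)_++\chi,\qquad U=(\lambda-\Delta)^{-1}G .
\]
By Proposition \ref{key}, $\mathcal T$ maps the closed convex set $\{G\geq0,\ \|G\|\le20\|\chi\|\}$ into itself.

If $G_j\to G$ weakly in $L^2$, then $U_j\to U$ weakly in $W^{1,2}_0$ and strongly in $L^2_{\rm loc}$. Testing the equation for $U_j-U$ with $\chi^2(U_j-U)$ shows that $\chi\nabla U_j\to\chi\nabla U$ in $L^2$. Hence $\mathcal T$ is continuous and compact, and by Schauder's theorem it has a fixed point $G$.

The corresponding $U$ satisfies $U\geq(\lambda-\Delta)^{-1}\chi$. The latter function is smooth and non-negative, and by its equation it cannot vanish where $\chi=1$. So $U$ is bounded away from zero on the support of $u$. With $m=d_N|\nabla U|/U$ we obtain
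\begin{align*}
\int|\nabla u|^2&\geq\frac12\int\nabla U\cdot\nabla\frac{u^2}U+\frac14\int\frac{|\nabla U|^2}{U^2}u^2\\
&\geq\int\frac{2(1-m)_++m^2}{4d_N^2}\,u^2-\frac\lambda2\int u^2 .
\end{align*}
Since $2(1-m)_++m^2\geq1$, the inequality follows on letting $\lambda\to0$.

For sharpness it is enough to treat $d_\rho$. Near a non-characteristic boundary point $d_\rho$ is comparable to $\Phi$, and $|\nabla d_\rho|=1$ a.e. So $\int d_\rho^{-1+\varepsilon}$ is locally finite there and diverges as $\varepsilon\to0$. Under these conditions the Hardy constant is at most $1/4$, by \cite[Theorem 1(b)]{BCT25}.
\end{proof}

\begin{proof}[Proof of Theorem B(ii)]
We apply Proposition \ref{comp} with $\kappa=p-1$ and $\epsilon=\delta/8$. Let $a=(p-1-\delta)/p$ and $Y=-a^{p-1}f^{1-p}\nabla f$. Then $\dv Y\geq pa^pf^{-p}$ and $|Y|^{p/(p-1)}\le a^pf^{-p}$. As in \cite{BFT04}, integration by parts and Young's inequality give
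\[
\int|\nabla u|^p\geq\int\big(\dv Y-(p-1)|Y|^{\frac p{p-1}}\big)|u|^p\geq a^p\int\frac{|u|^p}{f^p}.
\]
The result follows because $f\le d_\rho$.
\end{proof}

\subsection{Hardy inequalities with respect to the Carnot-Carath\'eodory distance}

Here $n\geq3$, $Q=2n+2$, balls are Carnot-Carath\'eodory balls, and constants depend only on $n$. We use the Folland--Stein inequality $\|\varphi\|_{L^{2Q/(Q-2)}}\le C\|\nabla\varphi\|_{L^2}$ on $\Hei^n$. We also use the Poincar\'e inequality $\int_B|u-u_B|\le Cr\int_B|\nabla u|$ on balls $B$ of radius $r$ \cite{Je86}.

\begin{proposition}\label{fat}
Let $\Omega$ be mean convex and let $B$ be a ball of radius $r$ centred on $\partial\Omega$. Then $\int_B|u|\le Cr\int_B|\nabla u|$ for all $u\in\cic(\Omega)$.
\end{proposition}

\begin{proof}
We may assume that $B=B_4$ is centred at the origin. Let $\mathcal A_r$ be the set of compactly supported Lipschitz functions $0\le\varphi\le1$ which equal $1$ near $\overline B_r\setminus\Omega$. Put
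\[
\Lambda(r)=\inf_{\varphi\in\mathcal A_r}\int_{\Hei^n}(|\nabla\varphi|^2+\varphi^2),
\]
and let $v_r$ be the minimizer in the closure of $\mathcal A_r$. The function $U=1-v_r$ solves $(1-\Delta)U=1$ in $\Omega$, and Proposition \ref{reilly} applies to it with $\mathcal O=B_r$.

\emph{Step 1: $\Lambda(2)\geq c$.} Let $1\le r'<r\le2$. Choose $\eta\in\cic(B_r)$ with $0\le\eta\le1$, $\eta=1$ near $\overline B_{r'}$ and $|\nabla\eta|\le C/(r-r')$. By \eqref{R2} and the Sobolev inequality,
\[
\int\eta^4|\nabla v_r|^4\le\frac{C\Lambda(r)}{(r-r')^2},\qquad|\{v_r>\tfrac12\}|\le C\Lambda(r)^{\frac Q{Q-2}} .
\]
The competitor $\eta(2v_r-1)_+$ and the Cauchy--Schwarz inequality give
\[
\Lambda(r')\le C(r-r')^{-2}\Lambda(r)^{1+\frac1{Q-2}} .
\]
If $\Lambda(2)$ were below a constant depending only on $n$, De Giorgi's iteration along the radii $1+2^{-j}$ would give $\Lambda(1)=0$. This is impossible, since $B_1\setminus\Omega$ has positive measure.

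\emph{Step 2: $P:=\int(|\nabla\varphi|+\varphi)\geq c$ for every $\varphi\in\mathcal A_3$.} Suppose that $P$ is small. Let $U=1-v_3$ and $w=|\nabla U|$. Fix a cut-off $\eta\in\cic(B_3)$ with $\eta=1$ on $B_{5/2}$. By Proposition \ref{reilly}, $w^4+|\nabla w|^2$ has integral at most $C$ over the support of $\eta$.

Let $\psi=(1-\varphi)(1-\theta(Pw^2))$, with $\theta$ as in the proof of Proposition \ref{reilly}. Then
\[
\int\eta^2(1-\psi)\le CP,\qquad\int\eta^2w|\nabla\psi|\le C\sqrt P .
\]
Put $\varepsilon=P^{1/4}$, $L=\log(U+\varepsilon)$ and $\Xi=|\nabla L|^2+(1-U)/(U+\varepsilon)$. We test $-\Delta U=1-U$ with $\eta^2\psi/(U+\varepsilon)$, which has compact support in $\Omega$. Young's inequality gives
\[
\int\eta^2\psi\,\Xi\le C+C\sqrt P/\varepsilon\le C .
\]
By the $L^4$ bound for $w$ we also have $\int\eta^2(1-\psi)\Xi\le C\sqrt P/\varepsilon^2+CP/\varepsilon\le C$. Hence
\[
\int_{B_{5/2}}|\nabla L|^2\le C,\qquad|B_{5/2}\cap\{U<\sqrt\varepsilon\}|\le C\sqrt\varepsilon .
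\]
The function $(2L/\log\varepsilon-1)_+$ equals $1$ where $U=0$ and vanishes where $U\geq\sqrt\varepsilon$. Multiplied by a cut-off supported in $B_{5/2}$, it is a competitor for $\Lambda(2)$. So $\Lambda(2)\le C/(\log P)^2$, which contradicts Step 1 if $P$ is small enough.

\emph{Step 3.} Let $M>0$ be the mean of $|u|$ over $B_4$. Take $\varphi=\eta(1-|u|/M)_+$, where $\eta\in\cic(B_4)$ is a cut-off equal to $1$ near $\overline B_3$. Step 2 and the Poincar\'e inequality give $c\le CM^{-1}\int_{B_4}|\nabla u|$.
\end{proof}

\begin{proof}[Proof of Theorem B(i)]
We follow the method of pointwise Hardy inequalities \cite{Haj99}. Let $\mathcal M$ be the maximal operator over balls, let $\xi\in\Omega$ and set $r=d_\rho(\xi)$. Apply Proposition \ref{fat} to the ball of radius $2r$ around a nearest boundary point. It shows that the mean of $|u|$ over $B(\xi,r)$ is at most $Cr\mathcal M|\nabla u|(\xi)$. The Poincar\'e inequality on the balls $B(\xi,2^{-j}r)$ gives the same bound for $|u(\xi)-u_{B(\xi,r)}|$. Thus $|u|\le Cd_\rho\,\mathcal M|\nabla u|$, and $\mathcal M$ is bounded on $L^p$.
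\end{proof}

\subsection{Counterexamples}

\begin{proof}[Proof of Theorem C(i)]
For $\varepsilon>0$ let $\Omega=\{\Phi>0\}$, where
\[
\Phi=z_1-4|z|^2+\sqrt{\varepsilon^2+|z|^4+t^2}-\varepsilon .
\]
Along horizontal lines of unit speed the square root has second derivative at most $6$. So $\Phi$ is concave on these lines, and $\Omega$ is weakly $H$-convex. Any critical point of $\Phi$ has the form $(z_1e_1,0)$ with $\frac18\le z_1\le\frac16$, and $\Phi>0$ there. Hence $\partial\Omega$ is smooth.

Let $\gamma(s)=(se_1,0)$, $0<s\le1/16$. The closed ball of radius $s$ around $\gamma(s)$ projects into $\{|z|^2\le2sz_1\}$, so it meets $\Hei^n\setminus\Omega$ only at the origin.

Near $\gamma(s)$ the norm $\rho$ is smooth and $\rho=|z|+3t^2/(8|z|^3)+O(t^4)$, by the explicit formula recalled in \cite[Section 3.3]{BCT25}. Let $a,b\perp e_1$. Up to terms of third order in $(a,b,\tau)$, the distance from $\gamma(s)\cdot(a,0)$ to the nearby boundary point $(b+\beta e_1,\tau)$ is $s+q$, where
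\[
q=-4|b|^2+\frac{\tau^2}{2\varepsilon}+\frac{|a-b|^2}{2s}+\frac3{8s^3}\big(2sJe_1\cdot(a+b)-\tau\big)^2 .
\]
This form is positive definite in $(b,\tau)$, so $d_\rho$ is smooth near $\gamma(s)$. It is also smooth up to the boundary near the non-characteristic point $0$ \cite{Rit21}. Moreover
\[
\Delta d_\rho(\gamma(s))=2\sum_a\min_{b,\tau}q,
\]
where $a$ runs over an orthonormal basis of $e_1^\perp$ containing $Je_1$.

Each summand $2\min q$ is at least $-16$. For $a=Je_1$ it tends to $s^{-1}(4-(1-2s)^{-1})$ as $\varepsilon\to0$, locally uniformly in $s>0$. So there is $s_1=s_1(n)<1/16$ such that, given $s_0<s_1$ and $\varepsilon$ small enough,
\[
\Delta d_\rho(\gamma(s))\geq-32n\ \text{ on }(0,s_1],\qquad\Delta d_\rho(\gamma(s))\geq2/s\ \text{ on }[s_0,s_1].
\]
In particular $d_\rho$ is not superharmonic.

Near $\gamma$ we use as coordinates the nearest boundary point $\xi'$ and $s=d_\rho$. The volume element $j(s)$ along $\gamma$ satisfies $(\log j)'=\Delta d_\rho$. Let $\psi(s)=\min\{1,(s_0/s)^3\}$ for $s\le s_1$, and let $\psi$ decrease linearly to zero on a short interval after $s_1$. Let $\Psi=\chi(\xi')\psi(s)$, with a cut-off $\chi$ supported near $0$. For $\alpha>0$ the function
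\[
u=\min\{d_\rho,(1-\rho)_+\}\,(\alpha+\Psi)^{1/p}
\]
is admissible by approximation, and $\int u^p/d_\rho^p\geq\int\Psi$.

Where $\Psi=0$ we have $|\nabla u|^p\le\alpha$ a.e. Where $\Psi>0$, the functions $|\nabla u|^p$ converge boundedly to $(\alpha+\Psi)\exp(s\,\partial_s\log(\alpha+\Psi))$ as $p\to\infty$. We now let $\alpha\to0$, and then shrink the short interval and the support of $\chi$. This gives
\[
\limsup_{p\to\infty}h_p(\Omega)\le e^{-3}+\frac{\int_0^{s_0}j}{\int_{s_0}^{s_1}\psi j}\le e^{-3}+\frac{C_n}{\log(s_1/s_0)}.
\]
Here we used that $j\le C_nj(s_0)$ on $[0,s_0]$ and $\psi j\geq j(s_0)s_0/s$ on $[s_0,s_1]$. For small $s_0$ the right side is less than $e^{-1}=\lim_{p\to\infty}((p-1)/p)^p$.
\end{proof}

\begin{proof}[Proof of Theorem C(ii)]
The boundary of
\[
K_\varepsilon=\{(x,y,t)\in\Hei^1:\ y^2+t^2/4\le\varepsilon^2(1+x^2)\}
\]
is ruled by the horizontal lines $y+it/2=\varepsilon e^{-i\sigma}(1+ix)$, $\sigma\in\R$. By \eqref{H} it has $H=0$. As $\varepsilon\to0$, the sets $K_\varepsilon$ shrink to the $x$-axis.

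Given $\delta>0$, choose finitely many disjoint horizontal lines, with pairwise non-parallel projections, whose union is $\delta$-dense in $B_1$. Place an isometric copy of $K_\varepsilon$ around each line. For small $\varepsilon$ these copies are disjoint, so the complement $\Omega$ of their union is a mean convex domain. Moreover $d_\rho\le\delta$ in $\Omega\cap B_1$.

The $r$-neighbourhood of a horizontal segment has volume $O(r^3)$. Hence the lines have zero $p$-capacity for $1<p\le3$. So there is $u\in\cic(B_2)$, vanishing near the lines, with $\int|\nabla u|^p\le C$ and $\int_{B_1}|u|^p\geq1/C$, where $C$ is independent of $\delta$. For small $\varepsilon$ we have $u\in\cic(\Omega)$, and therefore $h_p(\Omega)\le C^2\delta^p$.
\end{proof}

\section*{Appendix}

We prove \eqref{codazzi}, summing over repeated indices. Note that $K_{ij}=J_{ij}-e_i\nu_j+\nu_ie_j$ and $wX_i\nu_k=A_{il}(\delta_{lk}-\nu_l\nu_k)$. Let $\alpha_j=e\cdot X_j\nu$. Then $W=w^2K\alpha$, and
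\[
w\alpha=Ae=(\sigma-\tfrac\tau2)\nu+\ell e+m,\qquad\nabla w=A\nu=(S\nu\cdot\nu)\nu+(\sigma+\tfrac\tau2)e+a .
\]
The divergence of $W$ is the sum of three terms.

For the first we use $K_{ij}X_iX_j=(n-1)T$ and $\Pi A\Pi=B_++\frac\tau2K+B_-$. We find
\begin{align*}
w^2K_{ij}X_i\alpha_j&=(n-1)\mathcal B+\tr(KAKA^\top)\\
&=(n-1)\mathcal B+|B_-|^2-|B_+|^2-\tfrac{n-1}2\tau^2 .
\end{align*}
The second is
\[
2w(X_iw)K_{ij}\alpha_j=2a\cdot Km .
\]
For the third we note that
\begin{gather*}
w\dv\nu=\ell+\tr B,\qquad w\dv e=n\tau-\sigma-\tfrac\tau2,\\
w\,e_iX_i\nu=\ell e+m,\qquad w\,\nu_iX_ie=-(\sigma-\tfrac\tau2)\nu+Ka .
\end{gather*}
Since $X_iK_{ij}=-(\dv e)\nu_j-e_iX_i\nu_j+(\dv\nu)e_j+\nu_iX_ie_j$, it follows that
\[
w^2(X_iK_{ij})\alpha_j=-(n-1)\tau(\sigma-\tfrac\tau2)+\ell\tr B-|m|^2-a\cdot Km .
\]
Adding the three terms gives \eqref{codazzi}.

\end{document}
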